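\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ex}{\operatorname{Ex}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{introprop}{Proposition}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Bounding minimal models]{Bounding minimal models with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

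\begin{abstract}
Let $(X,B)$ be a projective $\epsilon$-log canonical pair with $K_X+B$ nef, and let $N$ be a nef and big Weil divisor on $X$.
We prove that $X$ lies in a bounded family determined by its dimension, by $\epsilon$, and by an upper bound for the volume of $K_X+B+N$.
No condition is imposed on the coefficients of $B$, and the result also holds for generalized pairs with any real nef part.
As an application, Birkar's conjecture on the boundedness of minimal modifications, proved by Jiao over projective space, holds over every projective variety and for generically finite morphisms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the boundedness of log minimal models $(X,B)$.
The usual theorems on the subject require the non-zero coefficients of $B$ to stay away from zero~\cite{HMX18,MST20,Bir23}.
Such a hypothesis is needed to bound the support of $B$, and the question is whether it is needed to bound the variety $X$.
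We show that for polarized $\epsilon$-log canonical minimal models it is not.
The proof extracts all the divisors of $X$ on a bounded log smooth pair, and then recovers $X$ as an ample model.
It relies on the minimal model program~\cite{BCHM10}, on Birkar's work on polarized varieties~\cite{Bir23}, and on an inequality for log discrepancies over projective space from a recent preprint of Jiao~\cite{Jia26}.
Our main result is the following.

\begin{introthm}\label{thm:main}
Let $d$ be a positive integer and let $\epsilon,\delta,v$ be positive real numbers.
There exists a constant $r=r(d,\epsilon,\delta,v)$ with the following property.
Let $(X,B+M)$ be a projective generalized pair of dimension $d$ and let $N$ be a nef and big $\rr$-Cartier $\rr$-divisor on $X$. Assume that:
\begin{enumerate}
\item $(X,B+M)$ is $\epsilon$-lc,
\item $K_X+B+M$ is nef,
\item $N=N_1+N_2$, where $N_1$ is integral and pseudo-effective, and the coefficients of $N_2$ belong to $\{0\}\cup[\delta,\infty)$, and
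\item $\vol(K_X+B+M+N)\leq v$.
\end{enumerate}
Then, there is a very ample divisor $A$ on $X$ with
\[
A^d\leq r \qquad\text{and}\qquad (K_X+B+M+N)\cdot A^{d-1}\leq r.
\]
In particular, $X$ belongs to a bounded family.
\end{introthm}

The main case is the one in which $M=0$ and $N$ is integral.
Birkar proved the theorem when $M=0$ and the non-zero coefficients of $B$ are at least $\delta$~\cite[Theorem 1.5]{Bir23}.
For arbitrary coefficients, boundedness is known for polarized log Calabi--Yau pairs~\cite[\S 6]{Bir23} and for Fano type fibrations~\cite[Theorem 1.2]{Bir24}.
In these two cases $K_X+B$ is trivial, globally or over a bounded base.
When $K_X+B$ is only nef, Jiao treated the varieties with a birational morphism to $\pp^d$~\cite[Theorem A]{Jia26}.

The remaining hypotheses cannot be omitted.
The surfaces $\pp(1,1,n)$, with klt Calabi--Yau boundaries and $N=\oo(1)$, show that klt is not enough in (1).
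The blow-ups of $\pp^2$, polarized by the pull-back of a line, show that (2) is needed.
K3 surfaces with an ample $\rr$-divisor of volume one show that (3) is needed.

The bound on the volume can be replaced with a bound on two intersection numbers, as in the theorem of Koll\'ar and Matsusaka~\cite{KMa83}.

\begin{introcor}\label{cor:two-numbers}
Fix $d$, $\epsilon>0$, and $v>0$.
Let $(X,B+M)$ be a projective $\epsilon$-lc generalized pair of dimension $d$ with $K_X+B+M$ nef.
Let $N$ be a nef and big $\qq$-Cartier Weil divisor with
\[
N^d\leq v\qquad\text{and}\qquad (K_X+B+M)\cdot N^{d-1}\leq vN^d.
\]
Then, the conclusion of Theorem~\ref{thm:main} holds with $r=r(d,\epsilon,v)$.
\end{introcor}

Birkar conjectured that the birational morphisms $f\colon X\rightarrow \pp^d$ form a bounded family, provided that $(X,B)$ is $\epsilon$-lc, $K_X+B$ is nef over $\pp^d$, and $f_*B$ has bounded degree.
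This is the statement proved in~\cite{Jia26}.
We extend it to targets that vary and have arbitrary singularities, and to morphisms that need not be birational.

\begin{introcor}\label{cor:modifications}
Fix $d$, $\epsilon>0$, and $v>0$.
Consider generically finite morphisms $f\colon X\rightarrow Y$ of $d$-dimensional projective varieties, together with a very ample divisor $H$ on $Y$ and a boundary $B$ on $X$, so that:
\begin{enumerate}
\item $(X,B)$ is $\epsilon$-lc,
\item $K_X+B$ is nef over $Y$, and
\item $(f^*H)^d\leq v$ and $(K_X+B)\cdot (f^*H)^{d-1}\leq v$.
\end{enumerate}
Then, the morphisms $f$ form a bounded family.
In particular, over a fixed normal projective variety $Y$, the birational morphisms satisfying $(1)$, $(2)$, and $f_*B\cdot H^{d-1}\leq v$ form a bounded family.
\end{introcor}

We deduce Theorem~\ref{thm:main} from a criterion which involves no nef integral divisor.
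It says that for $\epsilon$-lc minimal models of bounded volume, effective birationality implies boundedness.

\begin{introthm}\label{thm:criterion}
Fix positive integers $d,m$ and positive real numbers $\epsilon,v$.
Let $(X,B+M)$ be a projective $\epsilon$-lc generalized pair of dimension $d$ and set $L:=K_X+B+M$. Assume that:
\begin{enumerate}
\item $L$ is nef and $L^d\leq v$, and
\item there is a Weil divisor $D$ so that $|D|$ defines a birational map and $mL-D$ is pseudo-effective.
\end{enumerate}
Then, there is a very ample divisor $A$ on $X$ so that $A^d$ and $L\cdot A^{d-1}$ are bounded in terms of $d,m,\epsilon$, and $v$.
\end{introthm}

Jiao's proof over $\pp^d$ replaces $B$ with a boundary whose coefficients are bounded away from zero, and then applies Birkar's theorem.
In general, one cannot do this while keeping the ray spanned by $K_X+B$, because the Picard rank jumps in families.
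For instance, let $X$ be a quartic K3 surface with Picard lattice $\zz H\oplus\zz G$, where $H^2=4$, $H\cdot G=0$, and $G^2=-4n$.
The class $L=H+G/\sqrt{2n}$ has volume two, and both $L$ and $4L-H$ are ample.
However, every non-zero effective $\rr$-divisor proportional to $L$ has a component of degree at least $4\sqrt{n}$.

We instead use a relative minimal model program to move the components of $B$ with small coefficients into an ample $\rr$-divisor on a bounded model (Lemma~\ref{lem:small}).
The class of this divisor need not deform with the model.
The next statement provides the finiteness of ample models that we need in this situation.

\begin{introprop}\label{prop:models}
Fix $d$, $r$, and $0<\epsilon<1$.
Let $Y$ be a smooth projective variety of dimension $d$, let $A$ be a very ample divisor, and let $\Sigma$ be a reduced simple normal crossing divisor, with $A^d\leq r$ and $\Sigma\cdot A^{d-1}\leq r$.
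Let $\Delta$ and $Q$ be $\rr$-divisors so that:
\begin{enumerate}
\item $0\leq \Delta\leq(1-\epsilon)\Sigma$,
\item $Q-\epsilon A$ and $rA-Q$ are nef, and
\item $K_Y+\Delta+Q-\epsilon A$ is pseudo-effective.
\end{enumerate}
Let $\phi\colon Y\dashrightarrow X$ be the ample model of $K_Y+\Delta+Q$.
Then, there is a very ample divisor $A_X$ on $X$ so that $A_X^d$ and $\phi_*(K_Y+\Delta+Q)\cdot A_X^{d-1}$ are bounded in terms of $d,r$, and $\epsilon$.
\end{introprop}

\section{Preliminaries}

All varieties are projective and defined over $\cc$, unless they are bases or total spaces of families, or generic fibers.
The results are clear for curves, so we assume that $d\geq 2$. We also assume that $\epsilon<1$.
In each statement, a number is called {\em bounded} if it has an upper bound depending only on the constants fixed in that statement.

\begin{definition}
A {\em sub-pair} $(V,B)$ consists of a normal variety $V$ and an $\rr$-divisor $B$ with $K_V+B$ being $\rr$-Cartier. It is a {\em pair} if $B\geq 0$.
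For a prime divisor $E$ on a birational model of $V$, we write $a_E(V,B)$ for its log discrepancy, and we set $a_E(V):=a_E(V,0)$.
We write $\ord_E G$ for the coefficient of $E$ in the pull-back of an $\rr$-Cartier divisor $G$.
The sub-pair is {\em sub-$\epsilon$-lc} if $a_E(V,B)\geq\epsilon$ for all $E$, and a pair with this property is {\em $\epsilon$-lc}.
We write $B=B^+-B^-$, where $B^+$ and $B^-$ are effective with no common components.
\end{definition}

If $V$ is smooth and $B$ has simple normal crossing support and coefficients at most $1-\epsilon$, then
\begin{equation}\label{eq:snc}
a_E(V,B)\geq \epsilon\, a_E(V)\geq\epsilon\qquad\text{for all $E$.}
\end{equation}

\begin{definition}
A {\em generalized pair} $(X,B+M)$, in the sense of~\cite{BZ16}, consists of a normal variety $X$, an $\rr$-divisor $B\geq 0$, a resolution $p\colon V\rightarrow X$, and a nef $\rr$-divisor $M_V$ on $V$, so that $K_X+B+M$ is $\rr$-Cartier for $M:=p_*M_V$.
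Define $B_V$ by $K_V+B_V+M_V=p^*(K_X+B+M)$.
The generalized pair is {\em $\epsilon$-lc} if $(V,B_V)$ is sub-$\epsilon$-lc.
\end{definition}

\begin{definition}
An $\rr$-divisor $G$ on a normal variety is {\em pseudo-effective} if its sum with any ample $\rr$-divisor is $\rr$-linearly equivalent to an effective divisor. We set $|G|:=|\lfloor G\rfloor|$.

Let $G$ be a big $\rr$-divisor on a smooth variety $Y$.
A birational contraction $\phi\colon Y\dashrightarrow X$ onto a normal variety is the {\em ample model} of $G$ if $\phi_*G$ is $\rr$-Cartier and ample and, on a common resolution $h\colon V\rightarrow Y$, $p\colon V\rightarrow X$, we have
\[
h^*G=p^*\phi_*G+J
\]
with $J$ effective and $p$-exceptional.
The ample model is unique~\cite[Lemma 3.6.6]{BCHM10}.
\end{definition}

\begin{definition}
A set of $d$-dimensional varieties $X$ with reduced divisors $S$ is {\em bounded} if each $X$ has a very ample divisor $A$ so that $A^d$ and $S\cdot A^{d-1}$ are bounded.
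A set of surjective morphisms $f\colon X\rightarrow Y$, with given very ample divisors $H$ on $Y$, is {\em bounded} if we can choose $A$ so that the degree $(A+f^*H)^d$ of the graph is bounded.
In both cases, the objects are fibers of finitely many projective families over bases of finite type.
\end{definition}

We use the negativity lemma~\cite[Lemma 3.39]{KM98} in two forms.
Let $f$ be a birational morphism of normal varieties and let $G$ be $\rr$-Cartier.
If $-G$ is $f$-nef and $f_*G\geq 0$, then $G\geq 0$.
If $G$ is $f$-nef and $f_*G$ is $\rr$-Cartier, then $G\leq f^*f_*G$.

By~\cite{BCHM10}, a log smooth $\epsilon$-lc pair with a birational morphism to $W$ has a minimal model over $W$, which is again $\epsilon$-lc.
By the cone theorem~\cite[Theorem 1.1]{Fuj11}, each negative extremal ray of a $d$-dimensional klt pair $(X,B)$ is spanned by a curve $C$ with $-(K_X+B)\cdot C\leq 2d$.
Hence, for a morphism $f\colon X\rightarrow Y$ and an ample Cartier divisor $H$ on $Y$,
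\begin{equation}\label{eq:cone}
K_X+B\ \text{ nef over } Y\quad\Longrightarrow\quad K_X+B+2d\,f^*H\ \text{ nef.}
\end{equation}

\begin{theorem}[Birkar, {\cite[Corollary 1.2 and Theorem 1.5]{Bir23}}]\label{thm:birkar}
Fix $d,\epsilon,\delta$, and $v$. Let $X$ be a normal variety of dimension $d$, and let $N$ be a nef and big $\rr$-divisor satisfying condition $(3)$ of Theorem~\ref{thm:main}.
\begin{enumerate}
\item There are positive integers $l\geq m$, depending only on $d,\epsilon,\delta$, so that $|mK_X+lN|$ defines a birational map whenever $X$ is $\epsilon$-lc.
\item Assume that $(X,B)$ is $\epsilon$-lc, the non-zero coefficients of $B$ are at least $\delta$, $K_X+B$ is nef, and $\vol(K_X+B+N)\leq v$. Then, $(X,\Supp B)$ is bounded.
\end{enumerate}
\end{theorem}

\begin{theorem}[Jiao, {\cite[Theorem A]{Jia26}}]\label{thm:jiao}
Fix $d,r$, and $\epsilon$. There exists $c>0$ with the following property.
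Let $f\colon X\rightarrow\pp^d$ be a birational morphism and let $(X,B)$ be an $\epsilon$-lc pair, with $K_X+B$ nef over $\pp^d$ and $\deg f_*B\leq r$.
Then, $a_E(X,B)\geq c\,a_E(\pp^d)$ for every prime divisor $E$ over $X$.
\end{theorem}

The next two lemmas transfer this inequality to sub-pairs over any smooth variety.
Given a smooth variety $W$ of dimension $d$ with a very ample divisor $H$, we write $\deg G:=G\cdot H^{d-1}$.

\begin{lemma}\label{lem:projection}
Let $W$ be smooth and let $H$ be very ample.
\begin{enumerate}
\item Given a closed point $w$ and a reduced divisor $S$, there is a finite morphism $\pi\colon W\rightarrow \pp^d$, \'etale at $w$, with $\pi^*\oo(1)\simeq\oo_W(H)$, so that $\pi^*\pi_*G=G$ near $w$ for every $\rr$-divisor $G$ supported on $S$.
\item If $G\geq 0$, then $(\deg G)H-G$ is nef.
\item If $G\geq 0$, then $\ord_EG\leq (\deg G)\,a_E(W)$ for all $E$.
\item If $H^d\leq r$, then $r^2H-K_W$ is nef.
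\end{enumerate}
\end{lemma}

\begin{proof}
The intersection of $d$ general members of $|H|$ through $w$ is finite and reduced, and meets $S$ at most at $w$.
Together with a general member of $|H|$, they define $\pi$.
Over a small analytic neighborhood of $\pi(w)$, the morphism $\pi$ is a trivial cover and $S$ can only meet the sheet containing $w$. This proves (1).

For (2), apply (1) with $S=\Supp G$.
The divisor $\pi^*\pi_*G-G\sim_\rr(\deg G)H-G$ is effective and avoids the arbitrary point $w$, so it is nef.
Moreover, the multiplicity of $G$ at $w$ equals that of $\pi_*G$ at $\pi(w)$, so it is at most $\deg G$.
This gives (3) by~\cite[Proposition 9.5.13]{Laz04}.

Finally, $K_W+(d+1)H$ is base point free, by Kodaira vanishing and Castelnuovo--Mumford regularity.
Its degree is $2g-2+2H^d\leq r^2$, where $g$ is the genus of a curve section. So (4) follows from (2).
\end{proof}

\begin{lemma}\label{lem:gap}
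Fix $d,r$, and $\epsilon$. There exists $c\in(0,1]$ with the following property.
Let $W$ be a smooth variety of dimension $d$ with a very ample divisor $H$, and let $q\colon V\rightarrow W$ be a birational morphism.
Let $(V,B)$ be sub-$\epsilon$-lc, with $K_V+B$ nef over $W$ and $\deg\,(q_*B)^+\leq r$. Then,
\[
a_E(V,B)\geq c\,a_E(W)\qquad\text{for all $E$.}
\]
\end{lemma}

\begin{proof}
We show that the constant of Theorem~\ref{thm:jiao}, which we may assume to be at most one, works. Fix $E$.

First, assume that $V=W=\pp^d$.
Let $(U,B_U)$ be the crepant pull-back of $(\pp^d,B)$ to a log resolution.
The pair $(U,B_U^+)$ is $\epsilon$-lc by~\eqref{eq:snc}.
Let $f\colon (X,B_X)\rightarrow\pp^d$ be its minimal model over $\pp^d$. We have $f_*B_X=B^+$.
The divisor $K_X+B_X-f^*(K_{\pp^d}+B)$ is the push-forward of $B_U^-$, so it is effective.
Therefore,
\[
a_E(\pp^d,B)\geq a_E(X,B_X)\geq c\,a_E(\pp^d).
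\]

Next, assume only that $V=W$.
Let $w$ be a closed point of the center of $E$, and take $\pi$ as in Lemma~\ref{lem:projection}(1) for $S=\Supp B$.
Log discrepancies are preserved by \'etale morphisms.
Hence, $(\pp^d,\pi_*B)$ is sub-$\epsilon$-lc on an open neighborhood of $\pi(w)$.
Let $S'$ be a hypersurface which contains the complement of this neighborhood and avoids $\pi(w)$.
Looking at a log resolution, we see that $(\pp^d,\pi_*B-lS')$ is sub-$\epsilon$-lc for $l\gg0$.
The positive part of $\pi_*B-lS'$ has degree at most $r$.
If $E'$ is the divisor over $\pp^d$ induced by $E$, the first case gives
\[
a_E(W,B)=a_{E'}(\pp^d,\pi_*B-lS')\geq c\,a_{E'}(\pp^d)=c\,a_E(W).
\]

In general, we may assume that $V$ is smooth and contains $E$.
Set $F:=q^*(K_W+q_*B)-(K_V+B)$. This divisor is exceptional, and $-F$ is $q$-nef.
Since $W$ is smooth, there is an effective exceptional divisor $G$ with $-G$ ample over $W$.
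Given $s>0$, we can choose $l\gg0$ and an effective divisor $G'\sim_\rr lq^*H-F-sG$ which does not contain $E$.
Then $G'+F+sG=q^*q_*G'$, so
\[
q^*(K_W+q_*B-q_*G')=K_V+B-G'-sG.
\]
Thus, $(W,q_*B-q_*G')$ is sub-$\epsilon$-lc.
By the second case, $a_E(V,B)+s\ord_EG\geq c\,a_E(W)$. We conclude by letting $s$ tend to zero.
\end{proof}

The last two lemmas of this section are well known.
For the first, compare with~\cite{HMX18}. For the second, see~\cite[\S 12.1]{KM92}.

\begin{lemma}\label{lem:resolution}
Fix $d,r$, and $\epsilon$. There exists a positive integer $r'$ with the following property.
Let $Z$ be a variety of dimension $d$, let $A_Z$ be very ample, and let $S$ be a reduced divisor, with $A_Z^d\leq r$ and $S\cdot A_Z^{d-1}\leq r$.
Then, there are a resolution $\nu\colon Y\rightarrow Z$ and a very ample divisor $A$ on $Y$ so that:
\begin{enumerate}
\item $\Sigma:=\Ex(\nu)\cup\nu^{-1}(S)$ is a simple normal crossing divisor, $A^d\leq r'$, and $\Sigma\cdot A^{d-1}\leq r'$,
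\item $|r'\nu^*A_Z-A|\neq\emptyset$, and hence $\nu^*G\cdot A^{d-1}\leq (r')^{d-1}\,G\cdot A_Z^{d-1}$ for every nef divisor $G$ on $Z$, and
\item if $(Z,S)$ is log smooth, then every $E$ with $a_E(Z,(1-\epsilon)S)\leq 1$ is a divisor on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triples $(Z,S,A_Z)$ are fibers of finitely many families.
By Noetherian induction, we may replace the base of a family with an open subset of a finite cover.
We obtain (1) and (2) by resolving the geometric generic fiber and spreading out, since $\nu^*A_Z$ is big.

For (3), we may assume that the family is log smooth and that its strata have irreducible fibers.
Let $E$ be exceptional over $Z$, with
\[
a_E(Z,(1-\epsilon)S)=a_E(Z,S)+\epsilon\ord_ES\leq 1.
\]
As $a_E(Z)\geq 2$, we have $\ord_ES>0$, so the non-negative integer $a_E(Z,S)$ is zero.
Hence, $E$ is a toroidal divisor whose weights add up to at most $1/\epsilon$.
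There are finitely many such divisors, and one sequence of blow-ups of strata of the family extracts them on all the fibers.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $p\colon V\rightarrow Z$ be a resolution of a variety with rational singularities.
Then, $p^*\colon H^2(Z,\rr)\rightarrow H^2(V,\rr)$ is injective, and its image consists of the classes vanishing on all $p$-contracted curves.
Moreover, every $\rr$-divisor on $V$ which is numerically trivial over $Z$ is the pull-back of an $\rr$-Cartier divisor.
\end{lemma}

\begin{proof}
We work in the analytic topology.
The exponential sequence gives $R^1p_*\zz=0$ and $R^1p_*\oo_V^*\simeq R^2p_*\zz$.
By the Leray spectral sequence,
\[
0\rightarrow H^2(Z,\qq)\rightarrow H^2(V,\qq)\rightarrow H^0(Z,R^2p_*\qq)
\]
is exact.
Vanishing on contracted curves is a rational linear condition, so it is enough to consider an integral class with this property.
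Near each fiber, such a class is the first Chern class of a line bundle which is numerically trivial on the fiber.
Hence, its image in each stalk of $R^2p_*\zz\simeq R^1p_*\oo_V^*$ is torsion. Both statements follow.
\end{proof}

\section{Proof of the main Theorem}

We first reduce Theorem~\ref{thm:main} and its corollaries to Theorem~\ref{thm:criterion}.
Then, we reduce Theorem~\ref{thm:criterion} to Proposition~\ref{prop:models}, which we prove last.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X'\rightarrow X$ be a small $\qq$-factorialization.
It exists by~\cite[Corollary 1.4.3]{BCHM10}, since $X$ carries a klt boundary (see Step 1 of the proof of Theorem~\ref{thm:criterion}).
By the negativity lemma, $X'$ is $\epsilon$-lc.
We apply Theorem~\ref{thm:birkar}(1) to $X'$ and the pull-back of $N$.
It gives integers $l\geq m$, depending only on $d,\epsilon,\delta$, so that $D:=\lfloor mK_X+lN\rfloor$ defines a birational map.

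Adding $N$ to the nef part does not change the log discrepancies. So, $(X,B+(M+N))$ is $\epsilon$-lc.
The divisor $L:=K_X+B+M+N$ is nef, $L^d\leq v$, and
\[
lL-D=(l-m)(K_X+B+M)+m(B+M)+(mK_X+lN-D)
\]
is pseudo-effective.
Thus, Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two-numbers}]
Set $L:=K_X+B+M+N$.
By the Khovanskii--Teissier inequality~\cite[Theorem 1.6.1]{Laz04},
\[
L^d\leq \frac{(L\cdot N^{d-1})^d}{(N^d)^{d-1}}\leq (v+1)^dN^d\leq (v+1)^dv.
\]
Hence, we can apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modifications}]
Set $N:=f^*H$ and $M:=2dN$. Then $N^d\geq 1$, and $K_X+B+M$ is nef by~\eqref{eq:cone}.
Corollary~\ref{cor:two-numbers} gives a very ample divisor $A$ for which $A^d$ and $N\cdot A^{d-1}$ are bounded.
By the Khovanskii--Teissier inequality, $(A+N)^d$ is bounded as well.
For the last statement, note that $(K_X+B)\cdot N^{d-1}=(K_Y+f_*B)\cdot H^{d-1}$ when $f$ is birational and $Y$ is normal.
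\end{proof}

The proof of Theorem~\ref{thm:criterion} needs two lemmas.
The first is a special case of Corollary~\ref{cor:modifications}.
Its proof follows the strategy that Jiao uses over $\pp^d$~\cite{Jia26}: multiplier ideals produce a boundary to which Birkar's theorem applies.

\begin{lemma}\label{lem:relative}
Fix positive integers $d$ and $r$.
Let $W$ be a smooth variety of dimension $d$, let $H$ be very ample with $H^d\leq r$, and let $S$ be a reduced divisor with $\deg S\leq r$.
Let $g\colon W'\rightarrow W$ be a birational morphism and let $(W',\Delta)$ be a $\frac12$-lc pair, with $K_{W'}+\Delta$ nef over $W$ and $\deg g_*\Delta\leq r$.
Then, there is a very ample divisor $A$ on $W'$ so that $A^d$, $g^*H\cdot A^{d-1}$, and the $A$-degree of $\Ex(g)\cup g^{-1}(S)$ are bounded.
\end{lemma}

\begin{proof}
Set $\Delta_W:=g_*\Delta$.
By Lemma~\ref{lem:gap}, there is $c=c(d,r)\in(0,1]$ with $a_E(W',\Delta)\geq c\,a_E(W)$ for all $E$.

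For a positive integer $j$, let $\mathfrak{a}_j$ be the multiplier ideal $\mathcal{J}(W,j\Delta_W)$. For all $E$, we have
\begin{equation}\label{eq:multiplier}
j\ord_E\Delta_W-a_E(W)<\ord_E\mathfrak{a}_j\leq j\ord_E\Delta_W.
\end{equation}
The first inequality comes from the definition of $\mathfrak{a}_j$.
For the second, subadditivity~\cite[Theorem 9.5.20]{Laz04} gives $\oo_W(-\lceil nj\Delta_W\rceil)\subset\mathfrak{a}_{nj}\subset\mathfrak{a}_j^n$, and we let $n$ tend to infinity.
By Lemma~\ref{lem:projection}(2), $rH-\Delta_W$ is nef.
So, by Nadel vanishing and Castelnuovo--Mumford regularity, the sheaf
\[
\mathfrak{a}_j\otimes\oo_W(K_W+(jr+d+1)H)
\]
is globally generated. Let $D_j$ be the divisor of a general section.

Since $W$ is smooth, $\Ex(g)$ is a divisor. Let $E$ be one of its components.
By the negativity lemma, $a_E(W,\Delta_W)\leq a_E(W',\Delta)\leq 1$. Hence,
\[
2\leq a_E(W)\leq 1/c\qquad\text{and}\qquad 2\ord_E\Delta_W\geq 2a_E(W)-2\geq a_E(W).
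\]
By~\eqref{eq:multiplier}, the divisor $D_2$ contains $g(E)$.
Set $S_1:=\pi^*\pi_*(S+D_2)$, for some $\pi$ as in Lemma~\ref{lem:projection}(1).
This is a nef effective Cartier divisor, its degree is at most a constant $e=e(d,r)\geq 1$, and $g^{-1}(S_1)$ contains $\Ex(g)\cup g^{-1}(S)$.

Set $s:=c/(2e)$ and $j:=\lceil 2/(sc)\rceil$. Let $H'\in|4dH|$ be general, and define
\[
\Gamma:=\Delta+g^*\left(\tfrac1jD_j-\Delta_W+sS_1+\tfrac12H'\right).
\]
We check that Theorem~\ref{thm:birkar}(2) applies to $(W',\Gamma)$ and $N=g^*H$.

We have $g_*\Gamma=\frac1jD_j+sS_1+\frac12H'$.
By~\eqref{eq:multiplier}, the coefficient in $\Gamma$ of an exceptional divisor $E$ is at least $s-a_E(W)/j\geq s/2$.
Hence, $\Gamma$ is effective, its non-zero coefficients are at least $1/j$, and its support contains $g^{-1}(S_1)$ and the reduced divisor $g^*H'$.

Let $U\rightarrow W$ be a log resolution of $\Delta_W+S_1$ and $\mathfrak{a}_j$ which factors through $W'$.
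The pull-back of $D_j$ to $U$ is the divisor of $\mathfrak{a}_j\oo_U$ plus a general member $D'$ of a free linear system.
So, the crepant pull-back of $(W',\Gamma)$ to $U$ has simple normal crossing support.
The components of $D'$ and of the pull-back of $H'$ have coefficient at most $\frac12$ in it.
For every other prime divisor $E$ on $U$, we get from~\eqref{eq:multiplier} and Lemma~\ref{lem:projection}(3) that
\[
a_E(W',\Gamma)\geq a_E(W',\Delta)-s\ord_ES_1\geq (c-se)\,a_E(W)\geq c/2.
\]
By~\eqref{eq:snc}, the pair $(W',\Gamma)$ is $\frac c2$-lc.

The divisor $\frac1jD_j-\Delta_W\equiv\frac1j(K_W+(d+1)H)+(rH-\Delta_W)$ is nef.
Thus, $K_{W'}+\Gamma$ is nef by~\eqref{eq:cone}.
Finally,
\[
\vol(K_{W'}+\Gamma+g^*H)\leq\vol(K_W+g_*\Gamma+H),
\]
which is bounded by Lemma~\ref{lem:projection}(2) and (4).
We conclude that $(W',\Supp\Gamma)$ is bounded, and the lemma follows.
\end{proof}

The second lemma separates an effective divisor into a part with bounded support and a part which is almost nef.
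It is an algebraic counterpart of Demailly's regularization of positive currents~\cite{Dem92}, with bounds that are uniform in $W$.

\begin{lemma}\label{lem:small}
Fix positive integers $d,r$ and a real number $\gamma>0$.
Let $W$ be a smooth variety of dimension $d$, let $H$ be very ample with $H^d\leq r$, and let $\Theta\geq 0$ be an $\rr$-divisor with $\deg\Theta\leq r$.
Then, there are a birational morphism $\mu\colon Y\rightarrow W$ from a smooth variety, a reduced simple normal crossing divisor $\Sigma\supset\Ex(\mu)$, a very ample divisor $A$, and an $\rr$-divisor $R\geq 0$ on $Y$ so that:
\begin{enumerate}
\item $A^d$, $\Sigma\cdot A^{d-1}$, and $\mu^*H\cdot A^{d-1}$ are bounded,
\item $R+\gamma\mu^*H$ is nef,
\item $\ord_ER\leq\gamma\,a_E(W)$ for all $E$, and
\item $\Theta-\mu_*R$ is effective and supported on $\mu_*\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $k:=\lceil(2d+r^2)/\gamma\rceil$ and write $\Theta=\sum\theta_i\Theta_i$ with distinct prime divisors $\Theta_i$. Define
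\[
\Delta_W:=\sum_i\min\{k\theta_i,\tfrac12\}\,\Theta_i\qquad\text{and}\qquad S:=\sum_{k\theta_i>1/2}\Theta_i.
\]
Both divisors have degree at most $2kr$.
The strict transform of $\Delta_W$ on a log resolution defines a $\frac12$-lc pair.
Let $g\colon (W',\Delta)\rightarrow W$ be its minimal model over $W$, and set
\[
R':=\tfrac1k\left(K_{W'}+\Delta-g^*K_W\right).
\]
This divisor is effective, since $W$ is smooth. For all $E$, we have
\[
\ord_ER'=\tfrac1k\left(a_E(W)-a_E(W',\Delta)\right)\leq\gamma\,a_E(W).
\]
The divisor $\Theta-g_*R'=\Theta-\frac1k\Delta_W$ is effective and supported on $S$. Moreover,
\[
kR'+(2d+r^2)g^*H=(K_{W'}+\Delta+2d\,g^*H)+g^*(r^2H-K_W)
\]
is nef by~\eqref{eq:cone} and Lemma~\ref{lem:projection}(4).
By Lemma~\ref{lem:relative}, we can apply Lemma~\ref{lem:resolution} to $W'$ and $\Ex(g)\cup g^{-1}(S)$.
This gives $Y$, $\Sigma$, and $A$ satisfying (1). We take $R$ to be the pull-back of $R'$.
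\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We will realize $X$ as one of the ample models of Proposition~\ref{prop:models}.

\medskip\noindent
{\em Step 1: We reduce to the case in which $M=0$ and $L$ is ample.}

Let $A_0$ be ample on $X$, and choose $s>0$ with $(L+sA_0)^d\leq v+1$.
Write $K_V+B_V+M_V=p^*L$ on a log resolution $p\colon V\rightarrow X$ on which $M_V$ is nef.
Since $M_V+sp^*A_0$ is nef and big, it is $\rr$-linearly equivalent to the sum of a general ample divisor and an arbitrarily small multiple of a fixed effective divisor.
Hence, there is an effective divisor $G\sim_\rr M_V+sp^*A_0$ so that $(V,B_V+G)$ is sub-$\frac\epsilon2$-lc.
The pair $(X,B+p_*G)$ is then $\frac\epsilon2$-lc, and $K_X+B+p_*G\sim_\rr L+sA_0$.
The conclusion for this pair implies the conclusion for $(X,B+M)$.

So, after changing $\epsilon$ and $v$, we may assume that $L=K_X+B$ is ample and that $mL-D$ is $\rr$-linearly equivalent to an effective divisor.

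\medskip\noindent
{\em Step 2: We compare $(X,B)$ with a bounded smooth model.}

Let $W_0$ be the image of the map defined by $|D|$, with hyperplane class $H_0$.
Let $p\colon V\rightarrow X$ be a resolution which maps to $W_0$, and let $H_V$ be the pull-back of a general member of $|H_0|$.
There is a divisor $L'\sim_\rr mL$ with $L'\geq p_*H_V$.
By the negativity lemma, $p^*L'\geq H_V$. In particular, $H_0^d\leq m^dv$.
Let $W\rightarrow W_0$ be the resolution given by Lemma~\ref{lem:resolution}, with very ample divisor $H_1$.
We may assume that there is a morphism $q\colon V\rightarrow W$.
For a bounded integer $m_1$, we have
\[
m_1p^*L\sim_\rr q^*H_1+P_1\qquad\text{with } P_1\geq 0.
\]
Write $K_V+B_V=p^*L$, and define
\[
H:=K_W+(d+2)H_1,\qquad P:=B_V+(K_V-q^*K_W)+(d+2)P_1.
\]
The divisor $H$ is very ample. For $n:=1+(d+2)m_1$, we have
\begin{equation}\label{eq:P}
np^*L\sim_\rr q^*H+P.
\end{equation}
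Since $-P$ is $p$-nef and $p_*P\geq 0$, the divisor $P$ is effective.
By its definition,
\begin{equation}\label{eq:one}
\ord_EP\geq 1\quad\text{for every prime divisor $E$ on $X$ which is exceptional over $W$.}
\end{equation}
Both $p^*L$ and $q^*H$ are nef, so~\eqref{eq:P} gives $(q^*H)^i\cdot(p^*L)^{d-i}\leq n^iv$ for $0\leq i\leq d$.
Fix an integer $r\geq n^dv$ which depends only on $d,m,\epsilon$, and $v$.
Then $H^d\leq r$ and $\deg q_*P\leq r$, where degrees on $W$ are taken with respect to $H$.
We also have $q_*B_V\leq q_*P$, so $\deg\,(q_*B_V)^+\leq r$.
By Lemma~\ref{lem:gap}, there is $c=c(d,r,\epsilon)\in(0,1]$ with
\begin{equation}\label{eq:gap}
a_E(X,B)\geq c\,a_E(W)\qquad\text{for all $E$.}
\end{equation}

From now on, we freely replace $V$ with a higher resolution, pulling back $P$ and $K_V+B_V$.
As $P$ is $q$-nef, we have $P\leq q^*q_*P$.
By Lemma~\ref{lem:projection}(3), we get $\ord_EP\leq r\,a_E(W)$ for all $E$. Set
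\[
t:=\frac{c}{2r},\qquad B':=B_V+tP,\qquad \Theta:=(q_*B')^+.
\]
By~\eqref{eq:gap}, the sub-pair $(V,B')$ is sub-$\frac c2$-lc. Moreover, $p_*B'\geq 0$ and $\deg\Theta\leq 2r$.

\medskip\noindent
{\em Step 3: We move the small components of $\Theta$ into a nef divisor.}

Apply Lemma~\ref{lem:small} to $\Theta$ with $\gamma:=ct/2$. We obtain $\mu\colon Y\rightarrow W$, $\Sigma$, $A$, and $R$.
We may assume that there is a morphism $h\colon V\rightarrow Y$.
Set $\Gamma:=B'-h^*R$, $\Gamma_Y:=h_*\Gamma$, and $\lambda:=1+tn$. By~\eqref{eq:P},
\begin{equation}\label{eq:split}
\lambda p^*L\sim_\rr K_V+\Gamma+h^*(R+t\mu^*H).
\end{equation}
We claim that
\begin{equation}\label{eq:claims}
p_*\Gamma\geq 0\qquad\text{and}\qquad\Gamma_Y\leq\left(1-\tfrac c2\right)\Sigma.
\end{equation}

Let $E$ be a prime divisor on $X$.
If $E$ is also a divisor on $W$, then its coefficient in $\Gamma$ equals its coefficient in $\Theta-\mu_*R$, which is non-negative.
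Otherwise, its coefficient in $B'$ is at least $t$ by~\eqref{eq:one}.
Since $a_E(X,B)\leq1$, inequality~\eqref{eq:gap} gives $\ord_ER\leq\gamma\,a_E(W)\leq\gamma/c<t$.
This proves the first part of the claim.

The coefficients of $\Gamma\leq B'$ are at most $1-\frac c2$.
A prime divisor on $Y$ which is not contained in $\Sigma$ is a divisor on $W$.
Its coefficient in $\Gamma_Y$ is at most its coefficient in $\Theta-\mu_*R$, which is zero.
This proves the second part.

\medskip\noindent
{\em Step 4: We extract the divisors of $X$.}

By~\eqref{eq:split}, the divisor $K_V+\Gamma$ is nef over $Y$. Hence,
\begin{equation}\label{eq:neg}
K_V+\Gamma\leq h^*(K_Y+\Gamma_Y).
\end{equation}
Together with~\eqref{eq:claims}, this shows that every prime divisor $E$ on $X$ satisfies
\[
a_E\left(Y,\left(1-\tfrac c2\right)\Sigma\right)\leq a_E(Y,\Gamma_Y)\leq a_E(V,\Gamma)\leq 1.
\]
We replace $Y$, $\Sigma$, and $A$ with the ones given by Lemma~\ref{lem:resolution} for the constant $\frac c2$, and we pull back $R$.
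The conclusions of Lemma~\ref{lem:small} still hold, with larger bounds. Hence, so do~\eqref{eq:split}, \eqref{eq:claims}, and~\eqref{eq:neg}.
By Lemma~\ref{lem:resolution}(3), the map $\phi\colon Y\dashrightarrow X$ is now a birational contraction.

Set $D_Y:=K_Y+\Gamma_Y^++R+t\mu^*H$. Then,
\begin{equation}\label{eq:ample-model}
h^*D_Y\sim_\rr\lambda p^*L+J,\qquad J:=h^*\Gamma_Y^-+h^*(K_Y+\Gamma_Y)-(K_V+\Gamma).
\end{equation}
The divisor $J$ is effective by~\eqref{eq:neg}.
Each of its components is either $h$-exceptional or has negative coefficient in $\Gamma$.
In both cases it is $p$-exceptional, because $\phi$ is a contraction and $p_*\Gamma\geq 0$.
Therefore, $\phi$ is the ample model of $D_Y$, and $\phi_*D_Y\sim_\rr\lambda L$.

\medskip\noindent
{\em Step 5: We apply Proposition~\ref{prop:models}.}

Let $r'$ be a bound for the three numbers in Lemma~\ref{lem:small}(1), and set $e:=(r')^d$.
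We may assume that $A$ is effective.
By Lemma~\ref{lem:projection}(2), the divisor $r'A-\mu^*H$ is nef. So, $\deg\mu_*A\leq e$, and $eH-\mu_*A$ is nef.
The divisor $G:=\mu^*\mu_*A-A$ is effective and $\mu$-exceptional, and
\begin{equation}\label{eq:G}
e\mu^*H-G-A\ \text{ is nef.}
\end{equation}
Intersecting with $A^{d-1}$, we see that $G\leq er'\Sigma$. Define
\[
\eta:=\min\left\{\frac{t}{2e},\frac{c}{4er'}\right\},\qquad
\Delta:=\Gamma_Y^++\eta G,\qquad Q:=R+t\mu^*H-\eta G.
\]
Then, $D_Y=K_Y+\Delta+Q$ and $0\leq\Delta\leq(1-\frac c4)\Sigma$. The divisor
\[
Q-\eta A=(R+\gamma\mu^*H)+(t-\gamma-\eta e)\mu^*H+\eta(e\mu^*H-G-A)
\]
is nef.
Since $R$ is $\mu$-nef, we have $R\leq\mu^*\mu_*R\leq\mu^*\Theta$. As $2rH-\Theta$ is nef, we get $Q\cdot A^{d-1}\leq(2r+1)r'$.
The ample divisor $Q$ is $\rr$-linearly equivalent to an effective one, so $(2r+1)r'A-Q$ is nef by Lemma~\ref{lem:projection}(2).
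Finally, $D_Y-t\mu^*H$ is pseudo-effective by~\eqref{eq:P} and~\eqref{eq:ample-model}.
By~\eqref{eq:G}, the divisor $D_Y-\eta A$ is pseudo-effective as well.

Thus, Proposition~\ref{prop:models} applies, with constants depending only on $d,m,\epsilon$, and $v$.
Since $\phi_*D_Y\sim_\rr\lambda L$ and $\lambda\geq 1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
We will write $Q$ as the sum of a divisor which deforms with $Y$ and a remainder, and show that the remainder has no effect on the ample model.

We may assume that $\epsilon$ and $r$ are rational.
The triples $(Y,\Sigma,A)$ are fibers of finitely many log smooth families.
Let $\mathcal{Y}\rightarrow T$ be one of them, with $T$ smooth and irreducible.
By Noetherian induction, it suffices to prove the statement for the fibers over a non-empty open subset of a finite cover of $T$.
We call such a replacement of $T$ a {\em shrinking}.
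We will shrink $T$ finitely many times, in a way which does not depend on $\Delta$ or $Q$.
To begin with, we may assume that the components of $\Sigma$ have irreducible fibers. Then, each $\Delta$ extends uniquely to a divisor on $\mathcal{Y}$ supported on $\Sigma$.
Let $\overline{Y}$ be the geometric generic fiber and let $\rho$ be its Picard rank.

\medskip\noindent
{\em Step 1: We decompose $Q$.}

After shrinking, there are $\rho$ Cartier divisors on $\mathcal{Y}$ and $\rho$ flat families of curves in $\mathcal{Y}$ which give bases of $N^1(\overline{Y})_\rr$ and $N_1(\overline{Y})_\rr$, respectively.
Let $U$ be the real vector space spanned by these divisors.
For $t\in T$, let $\mathcal{N}_t\subset H_2(Y_t,\rr)$ be spanned by the classes of these curves, and let $\mathcal{N}_t^\perp\subset H^2(Y_t,\rr)$ be its annihilator.
These spaces form local systems on $T$, and the pairing between $U$ and $\mathcal{N}_t$ is perfect.
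Hence, every $\rr$-divisor $Q$ on $Y_t$ can be written uniquely as
\begin{equation}\label{eq:uw}
Q=u|_{Y_t}+w,\qquad\text{with } u\in U \text{ and } [w]\in\mathcal{N}_t^\perp.
\end{equation}

By the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes, the classes of curves span a subspace of $H_2(Y_t,\rr)$ whose dimension is the Picard rank of $Y_t$.
For very general $t$, this rank is $\rho$. Therefore,
\begin{equation}\label{eq:general}
\text{for very general $t$, the space $\mathcal{N}_t$ contains the class of every curve on $Y_t$.}
\end{equation}
Any $1$-cycle $\xi$ on $\overline{Y}$ spreads out, after shrinking, to cycles $\xi_t$ whose classes form a flat section.
By~\eqref{eq:general}, we have $[\xi_t]\in\mathcal{N}_t$ for all $t$.
In the notation of~\eqref{eq:uw}, this gives
\begin{equation}\label{eq:same}
u\cdot\xi=Q\cdot\xi_t.
\end{equation}

\medskip\noindent
{\em Step 2: We find finitely many models of $\overline{Y}$.}

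By a movable class we mean the push-forward of a complete intersection of $d-1$ very ample divisors on a birational model.
Given a finite set of curves $C$ spanning $N_1(\overline{Y})_\rr$ and a finite set of movable classes $\xi$ on $\overline{Y}$, consider the pairs $(\Delta,u)$, with $u\in U$, so that
\[
0\leq\Delta\leq(1-\epsilon)\Sigma,\qquad
\epsilon A\cdot C\leq u\cdot C\leq rA\cdot C,\qquad
(K_{\overline{Y}}+\Delta+u-\epsilon A)\cdot\xi\geq 0
\]
for all the given $C$ and $\xi$. They form a compact rational polytope $\Pi$.
At a point which lies in $\Pi$ for all choices of the finite sets, $u-\epsilon A$ is nef, and $K_{\overline{Y}}+\Delta+u-\epsilon A$ is pseudo-effective by~\cite{BDPP13}.
Ampleness and bigness are open conditions.
By compactness, we can fix the finite sets so that $u$ is ample and $K_{\overline{Y}}+\Delta+u$ is big on $\overline{Y}$ for all $(\Delta,u)\in\Pi$.

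We shrink $T$ so that the chosen curves and movable classes spread out to curves and movable classes on every fiber.
By~\eqref{eq:same}, whenever $(Y_t,\Delta,Q)$ satisfies the hypotheses of the proposition, the pair $(\Delta,u)$ given by~\eqref{eq:uw} belongs to $\Pi$.

Choose a small ample $\qq$-divisor $A_0$ on $\overline{Y}$ so that $u-A_0$ is ample at all the vertices of $\Pi$.
Representing $A_0$ and these classes by general effective divisors, we obtain a rational polytope of klt boundaries which contain $A_0$.
By the finiteness of models~\cite[Corollary 1.1.5]{BCHM10}, the divisors $K_{\overline{Y}}+\Delta+u$ with $(\Delta,u)\in\Pi$ have finitely many ample models $\psi\colon\overline{Y}\dashrightarrow\overline{Z}$.
Each $\overline{Z}$ carries a klt boundary, so it has rational singularities.

\medskip\noindent
{\em Step 3: We spread out these models.}

We do the following for each $\psi$.
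After shrinking, we have a flat projective family $\mathcal{Z}\rightarrow T$ with a relatively very ample divisor $A_Z$, and a smooth projective family $\mathcal{V}\rightarrow T$ with morphisms $h\colon\mathcal{V}\rightarrow\mathcal{Y}$ and $p\colon\mathcal{V}\rightarrow\mathcal{Z}$ resolving $\psi$.
We may assume that every $Z_t$ is normal with rational singularities, that every $\psi_t\colon Y_t\dashrightarrow Z_t$ is a birational contraction, and that $p$-exceptional divisors restrict to $p_t$-exceptional divisors.

Consider the vector space spanned by $U$, $K_{\mathcal{Y}/T}$, and the components of $\Sigma$.
Its elements whose push-forward to $\overline{Z}$ is $\rr$-Cartier form a rational subspace.
By spreading out a basis of this subspace, we may assume the following.
Whenever $(\Delta,u)\in\Pi$ has ample model $\psi$, we have
\begin{equation}\label{eq:family}
h^*(K_{\mathcal{Y}/T}+\Delta+u)=p^*D_Z+J,
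\end{equation}
where $D_Z$ is $\rr$-Cartier on $\mathcal{Z}$ and ample on $\overline{Z}$, the divisor $J$ is effective and $p$-exceptional, and the equality restricts to every fiber.

By~\cite[Corollaire 5.1]{Ver76}, we may assume that $\mathcal{Z}\rightarrow T$ is topologically locally trivial. So, the spaces $H^2(Z_t,\rr)$ form a local system.
For very general $t$, the classes in $h^*\mathcal{N}_t^\perp$ vanish on all the curves of $V_t$, by~\eqref{eq:general}.
By Lemma~\ref{lem:rational}, we get $h^*\mathcal{N}_t^\perp\subset p^*H^2(Z_t,\rr)$.
Both sides are local subsystems of $H^2(V_t,\rr)$, so the inclusion holds for every $t$.
As $p^*$ is injective, we obtain a morphism of local systems
\[
\iota\colon\mathcal{N}_t^\perp\rightarrow H^2(Z_t,\rr)\qquad\text{with}\qquad p^*\circ\iota=h^*.
\]

Let $e:=p^*A_Z\cdot(h^*A)^{d-1}$, computed on any fiber, and set $\tau:=\epsilon/(2e)$.
The integral curves of $A_Z$-degree at most $2d/\tau$ in the fibers of $\mathcal{Z}\rightarrow T$ belong to finitely many irreducible components of the relative Hilbert scheme.
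We remove from $T$ the images of those components which do not dominate it.
We claim that for every $t\in T$ and every integral curve $C\subset Z_t$ with $A_Z\cdot C\leq 2d/\tau$, we have
\begin{equation}\label{eq:curves}
D_Z\cdot C>0\qquad\text{and}\qquad \iota(\mathcal{N}_t^\perp)\cdot C=0,
\end{equation}
for every $D_Z$ as in~\eqref{eq:family}.
Indeed, $C$ belongs to a flat family of curves over an irreducible variety $T'$ which dominates $T$.
The inequality follows, since $D_Z$ is ample on $\overline{Z}$.
The homology classes of these curves form a flat section over $T'$. Through $\iota$, it defines a flat linear functional on the pull-back of $\mathcal{N}^\perp$ to $T'$.
Over a very general point of $T$ this functional is zero, by~\eqref{eq:general} and because each curve of a fiber of $\mathcal{Z}$ is the image of a curve of the fiber of $\mathcal{V}$.
Hence, it is zero everywhere, which proves the claim.

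\medskip\noindent
{\em Step 4: We identify the ample model.}

Let $(Y_t,\Delta,Q)$ satisfy the hypotheses of the proposition.
Write $Q=u+w$ as in~\eqref{eq:uw}, and let $\psi$ be the model attached to $(\Delta,u)\in\Pi$.
We now work on the fibers over $t$ and drop the subscript.
The class $h^*[w]=p^*\iota[w]$ vanishes on $p$-contracted curves.
By Lemma~\ref{lem:rational}, we have $h^*w=p^*w_Z$ for an $\rr$-Cartier divisor $w_Z$ of class $\iota[w]$.
Setting $L_Z:=D_Z+w_Z$, we get from~\eqref{eq:family} that
\begin{equation}\label{eq:fiber}
h^*(K_Y+\Delta+Q)=p^*L_Z+J.
\end{equation}
We claim that $L_Z$ is ample.

We may assume that $A_Z$ is effective. Set $A':=h_*p^*A_Z$ and $F:=h^*A'-p^*A_Z$.
The divisor $A'$ is effective, with $A'\cdot A^{d-1}=e$.
The divisor $F$ is $h$-exceptional, hence $p$-exceptional, and $F\leq h^*A'$.
By Lemma~\ref{lem:projection}(2), the divisor
\[
Q-\tau A'=(Q-\epsilon A)+\tau(eA-A')+\tfrac\epsilon2A
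\]
is ample.
So, there is an effective divisor $\Delta'\sim_\rr\Delta+Q-\tau A'$ with simple normal crossing support and coefficients at most $1-\epsilon$.
By~\eqref{eq:fiber},
\[
h^*(K_Y+\Delta')-J+\tau F\sim_\rr p^*(L_Z-\tau A_Z).
\]
Set $\Delta_Z:=\psi_*\Delta'$.
Pushing forward, we see that $K_Z+\Delta_Z\sim_\rr L_Z-\tau A_Z$, and that the left-hand side above equals $p^*(K_Z+\Delta_Z)$.
By~\eqref{eq:snc} and Lemma~\ref{lem:projection}(3), for all $E$ we have
\[
a_E(Z,\Delta_Z)\geq a_E(Y,\Delta')-\tau\ord_EA'\geq(\epsilon-\tau e)\,a_E(Y)>0.
\]
Thus, $(Z,\Delta_Z)$ is klt.

Suppose that $L_Z$ is not ample.
By Kleiman's criterion, it is non-positive on some extremal ray of $\overline{NE}(Z)$, and this ray is $(K_Z+\Delta_Z)$-negative.
By the cone theorem, the ray is spanned by an integral curve $C$ with
\[
\tau A_Z\cdot C\leq(\tau A_Z-L_Z)\cdot C=-(K_Z+\Delta_Z)\cdot C\leq 2d.
\]
Then~\eqref{eq:curves} gives $L_Z\cdot C=D_Z\cdot C+w_Z\cdot C>0$, which is a contradiction.

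Hence, $L_Z$ is ample. By~\eqref{eq:fiber}, the map $\psi\colon Y\dashrightarrow Z$ is the ample model of $K_Y+\Delta+Q$, so $X\simeq Z$.
We take $A_X:=A_Z$. We have
\[
L_Z\cdot A_Z^{d-1}\leq h^*(K_Y+\Sigma+rA)\cdot(p^*A_Z)^{d-1}.
\]
The right-hand side and $A_Z^d$ do not depend on $t$, and there are finitely many $\psi$.
This finishes the proof.
\end{proof}

\end{document}
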